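# Fully Orthogonalised Self-Guided Quantum Tomography: Reaching the Single-Detector Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well a pure state of dimension $d$ can be learned with one detector. A mean fidelity $F$ costs $(1+o(1))(d-1)^2F/(1-F)$ photons whenever $F\to1$ or $dF\to\infty$. We introduce fully orthogonalised self-guided tomography, which attains this limit with fewer than $10d$ measurement settings on average. For ideal projections at the photon budget of the recent orthogonalised scheme, it guarantees a mean fidelity of $99.9993\%$ under shot noise, compared with the $99.17\%$ reported without noise. An algorithm that updates after every click attains the same asymptotic constant. A further variant has the optimal regret $\Theta(d^2\log(1+t/d^2))$ after $t$ photons, improving on $O(d^3\log^2t)$.

*Introduction*:— Many instruments that reconstruct images or quantum states have only one detector. They test the unknown object against one pattern at a time, so their accuracy depends on how the patterns are chosen.

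Self-guided quantum tomography (SGQT), due to Ferrie [1], builds each pattern from the current estimate of the state. It has been demonstrated for qubits and qudits [2]. Dekkers *et al.* [3] related it to single-pixel imaging (SPI) [4] and used this connection to obtain orthogonalised SGQT (OSGQT). For $d=5$, their correction raised the fidelity from $95.2\%$ to $99.17\%$ in noiseless simulation and from $92.1\%$ to $95.3\%$ in experiment. They did not prove a convergence rate or bound the remaining room for improvement.

With many-outcome measurements on $N$ copies, the optimal infidelity is asymptotically $(d-1)/N$ [5]. Staged adaptive protocols attain it [6,7], and self-guided search combined with maximum likelihood approaches it numerically [8]. For non-adaptive two-outcome measurements, the order $d^2/N$ is known up to logarithms [9,10]. For adaptive rank-one projections, as used in SGQT, the closest rigorous result is that of Lumbreras and Tomamichel [11], which extends work on qubits [12]. In a run of $T$ copies they obtain infidelity $O(d^3\log T/t)$ at time $t$, with regret $O(d^3\log^2T)$.

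In this work we find the optimal single-detector infidelity, including its leading constant. For fixed $d$ and $N\to\infty$, the constant is the one a Cramér–Rao calculation suggests. We prove that it is attainable without prior knowledge, uniformly in $d$, as soon as $N\gg d$. We then attain it with an update after every click, and we determine the optimal order of the regret. All results are analytical.

*Standard and orthogonalised SGQT*:— Let $\rho=|\psi\rangle\langle\psi|$ be the unknown state, let $m=d-1\geq1$, and write $f(\psi,\sigma)=|\langle\psi|\sigma\rangle|^2$. For an estimate $\sigma$ we define
$$F=f(\psi,\sigma),\qquad \varepsilon=1-F,\qquad u=\varepsilon/F .$$
SGQT draws a mask $\Delta$ with entries in $\{\pm1,\pm i\}$ and projects onto the probes $\sigma^\pm\propto\sigma\pm\beta\Delta$. It then moves $\sigma$ along $\Delta$ in proportion to $f(\psi,\sigma^+)-f(\psi,\sigma^-)$. OSGQT first subtracts the computed difference $f(\sigma,\sigma^+)-f(\sigma,\sigma^-)$.

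A *setting* consists of a probe $\phi$ and an exposure $n$. With $p=f(\psi,\phi)$, we consider two models for the count. It is $\mathrm{Binomial}(n,p)$ when exactly $n$ photons are sent, and $\mathrm{Poisson}(np)$ for a free-running source.

A *protocol* chooses settings adaptively, possibly at random, stops almost surely, and outputs a state. Its photon number $N$ is the mean of $\sum n$. Its *loss* $R$ is the mean of $\sum n(1-p)$, the number of photons that the projector rejects. Throughout, $C$ and all implied constants are absolute.

*The single-detector limit*:— We first bound what any protocol can do.

**Theorem 1.** Let $\psi$ be Haar random, with all means including the average over $\psi$. In either model, the mean fidelity $\bar F$ and mean infidelity $\bar\varepsilon$ of every protocol satisfy
$$\frac{\bar\varepsilon}{\bar F}\geq\frac{m^2}{N+2m},\qquad\text{equivalently}\qquad \bar\varepsilon\geq\frac{(d-1)^2}{N+d^2-1}.\tag{1}$$
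In the Poisson model, $N$ may be replaced by $R$.

The proof is a van Trees argument [13] on a manifold [14]. Such arguments have also given lower bounds on the order of the sample complexity of tomography [15]. Applying one directly to the fidelity preserves the constant.

*Proof.* A mixed output can be replaced by a random eigenvector with the same mean fidelity, so assume the output is pure. View $\psi$ as a point on the unit sphere of $\mathbb R^{2d}$. For any unit vector $\phi$, the function $p=f(\psi,\phi)$ has spherical gradient and Laplacian satisfying
$$|\nabla p|^2=4p(1-p),\qquad \nabla^2p=4(1-dp).$$

Suppose first that at most $H$ settings are used. Given the protocol's internal randomness, let a record $\omega$ have likelihood $L_\omega(\psi)$ and output fidelity $F_\omega(\psi)$. The score $\nabla\ln L_\omega$ is a sum of martingale differences, one per setting. Their conditional mean squares are
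$$\frac{n|\nabla p|^2}{p(1-p)}=4n\quad\text{(binomial)},\qquad \frac{n|\nabla p|^2}{p}=4n(1-p)\quad\text{(Poisson)},$$
or zero when the count is deterministic. Hence $\mathbb E|\nabla\ln L_\omega|^2\leq4N$, and it is at most $4R$ in the Poisson model.

Now integrate by parts, noting that $\nabla L_\omega=0$ wherever $L_\omega=0$. Cauchy–Schwarz and $\mathbb E[F(1-F)]\leq\bar F\bar\varepsilon$ give
$$4(d\bar F-1)=-\mathbb E\,\nabla^2F_\omega=\mathbb E[\nabla F_\omega\cdot\nabla\ln L_\omega]\leq4\sqrt{N\bar F\bar\varepsilon}.$$
With $q=\bar\varepsilon/\bar F$, this reads $m-q\leq\sqrt{Nq}$. Thus either $q>m$ or $m^2-2mq\leq Nq$, and each implies Eq. (1).

For a general protocol, truncate after $H$ settings. This increases neither $N$ nor $R$, and $\bar F$ converges as $H\to\infty$. ∎

The Poisson form shows a limitation of small perturbations. The probes of SGQT and OSGQT lie within trace distance $\beta\sqrt d$ of the estimate. If the estimates converge to $\psi$ at fixed $\beta$ and fixed exposure, then $R\leq(\beta^2d+o(1))N$. For the values $\beta=0.2$ and $d=5$ of Ref. [3], the infidelity is therefore asymptotically at least $5m^2/N$, however the counts are processed. An optimal protocol in this model must use nearly dark probes.

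*Fully orthogonalised SGQT (FOSGQT)*:— We make the masks orthogonal both to the estimate and to each other, and we allow $\beta$ to be large.

Let $h_1,\dots,h_m$ be an orthonormal basis of $\sigma^\perp$. Draw $\zeta_1,\dots,\zeta_m$ independently and uniformly from $\{\pm1,\pm i\}$, and set
$$e_j=\frac1{\sqrt m}\sum_{l=1}^m e^{2\pi ijl/m}\zeta_lh_l,\qquad j=1,\dots,m .$$
The $2m$ masks $\Delta\in\{e_j,ie_j\}$ form a real orthonormal basis of $\sigma^\perp$.

Choose the phase of $\psi$ so that $\psi=\sqrt F\sigma+\chi$ with $\chi\perp\sigma$. For $\sigma^\pm=(\sigma\pm\beta\Delta)/\sqrt{1+\beta^2}$,
$$f(\psi,\sigma^\pm)=\frac{F+\beta^2|\langle\Delta|\chi\rangle|^2\pm2\beta\sqrt F\,\mathrm{Re}\langle\Delta|\chi\rangle}{1+\beta^2}.\tag{2}$$
The difference of the two signals is linear in $\Delta$ for every $\beta$, and the OSGQT correction vanishes. The experiment is therefore exactly SPI of the object $\sqrt F\chi$. This linearity, and the device of holding the estimate fixed while a tangent basis is measured, appear in Ref. [11].

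A *sweep* has parameters $(\beta,M,n_0)$, where $M$ is a multiple of $4m$. It measures each of the $4m$ probes with exposure $n=M/(4m)$, giving counts $Y_\Delta^\pm$. It also measures $\sigma$ with exposure $n_0$, giving a count $Y_0$. The new estimate is
$$\sigma'\propto\sigma+\frac{1+\beta^2}{4\beta}\,\frac{n_0}{n}\sum_\Delta\frac{Y_\Delta^+-Y_\Delta^-}{Y_0+2}\,\Delta .\tag{3}$$

Equation (3) has no learning rate and does not involve the brightness of the source. If the $h_l$ are generated by a Householder reflection, it needs $O(d)$ memory and $O(d)$ operations per mask. Without noise and without the offset $2$, one sweep returns $\psi$ exactly from any $\sigma$ with $F>0$. Exact recovery from $O(d)$ probabilities is well known [16]; our concern is shot noise.

FOSGQT has two parameters $S$ and $M$, both multiples of $4m$. Put $v=100d^2/S$.

1. **Search.** Try Haar-random probes with unit exposure. Take as the estimate the first one that gives a nonzero count.
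2. **Coarse sweep.** Sweep with parameters $(1,S,S)$.
3. **Check.** Measure the result with exposure $S$. If the count is below $S/(2d)$, replace the estimate by the output of a new search.
4. **Fine sweep.** Sweep with parameters $((m/v)^{1/4},M,S)$.

**Theorem 2.** In either model and for every $\psi$, FOSGQT uses on average at most $4S+M+2(d+1)$ photons and $10d-3$ settings. Its output satisfies
$$\mathbb E\varepsilon\leq\frac{V+\delta}{1+V},\qquad V=\frac{(m+\sqrt{mv})^2}{M},\qquad \delta=\frac{4v}{S}.\tag{4}$$
In particular, for every $d$ and every budget $N\geq Cd$, suitable $S$ and $M$ give
$$\frac{\mathbb E\varepsilon}{\mathbb EF}\leq\left[1+C\left(\frac dN\right)^{1/3}\right]\frac{m^2}{N}.\tag{5}$$

The proof is in the supplementary information. Equations (1) and (5) show that the least photon number that achieves mean fidelity $F$ is
$$N=(1+o(1))\,(d-1)^2\,\frac{F}{1-F}\qquad\text{as}\qquad\frac{dF}{1-F}\to\infty .\tag{6}$$
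This holds both for the worst state and on Haar average. It covers high fidelity in any dimension, and any fidelity well above that of a random guess in large dimension.

The finite-sample bound is already close to optimal at laboratory scale. The runs of Ref. [3] have $d=5$ and 350 iterations. At a peak rate of $5\times10^3\,\mathrm s^{-1}$ and $1\,\mathrm s$ per setting, this amounts to 700 settings and $N=3.5\times10^6$. The choice $S=1.6\times10^5$ and $M=2.85\times10^6$ fits this budget. It gives $v=1/64$, $\beta=4$ in the fine sweep, $V<6.34\times10^{-6}$ and $\delta<4\times10^{-7}$.

| Method | Settings | Mean infidelity |
|---|---|---|
| SGQT, noiseless simulation in [3] | 700 | $4.8\times10^{-2}$ |
| OSGQT, noiseless simulation in [3] | 700 | $8.3\times10^{-3}$ |
| FOSGQT with shot noise, Eq. (4) | $\leq47$ on average | $<6.8\times10^{-6}$ |
| Any protocol with shot noise, Eq. (1) | any | $>4.5\times10^{-6}$ |

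The last two rows assume ideal projections with control of amplitude and phase. Reference [3] uses phase holograms and a phase-overlap fidelity, and its experimental results include systematic errors that we do not model.

*Click-by-click SGQT*:— FOSGQT changes its estimate only between sweeps. The limit can also be reached by a plain self-guided iteration, with no search, check or accumulated sum.

Start from a Haar-random $\sigma_0$. At step $k$, draw a Haar-random unit vector $\Delta_k\perp\sigma_k$ and project one photon onto the state proportional to $\sigma_k+\beta\Delta_k$. With outcome $Y_k\in\{0,1\}$, set
$$\sigma_{k+1}\propto\sigma_k+a_kY_k\Delta_k .\tag{7}$$
This is the SPI update with a single click in place of the overlap. For a budget of $N$ photons, put $x=N^{-1/12}$ and choose
$$\beta^2=\frac1x,\qquad t_0=\lceil xN\rceil,\qquad K=\lceil14t_0\ln^2N\rceil,$$
$$t_k=t_0+\max(0,k-K),\qquad a_k=\frac{m(1+\beta^2)}{\beta t_k}.$$

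**Theorem 3.** In the binomial model, as $N\to\infty$, uniformly in $\psi$ and in $2\leq d\leq\sqrt N$, the estimate $\sigma_N$ satisfies
$$\frac{\mathbb E\varepsilon}{\mathbb EF}\leq\left[1+O(N^{-1/12}\ln^2N)\right]\frac{m^2}{N}.$$

The correction decays slowly, so Theorem 2 is the one to use at laboratory photon numbers. Equation (7) is related to one-measurement stochastic approximation [17] and to Oja's rule [18]. A compressive form of Oja's rule has a global rate of order $d^2/t$ when given linear measurements of classical samples [19]. Here the data are single clicks, and the constant is optimal. The main step in the proof is an exact phase average, which controls the iteration even when $\sigma$ is almost orthogonal to $\psi$.

*Learning with minimal loss*:— Dark probes reject almost every photon. One may instead wish to learn the state while transmitting as many photons as possible. In the binomial model, the loss $R(t)$ among the first $t$ photons is the expected regret of Refs. [11,12]. Sweeps with decreasing $\beta$ minimise it up to a constant factor.

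**Theorem 4.** In the binomial model, every protocol has Haar-averaged loss
$$R(t)\geq(d-1)^2\ln\left(1+\frac{t}{d^2-1}\right).$$
There is a protocol, independent of $t$, whose loss and running estimate satisfy
$$R(t)\leq Cd^2\ln\left(1+\frac t{d^2}\right),\qquad \mathbb E\varepsilon(t)\leq\frac{Cd^2}{t}$$
for every $\psi$ and every $t\geq1$.

Each upper bound removes a factor of $d$ and a logarithm from the corresponding bound of Ref. [11]. Both have the optimal order in $d$ and $t$ (for the infidelity, in the nontrivial range $t\geq d^2$).

*Conclusions*:— Equation (6) gives the photon cost of pure-state tomography with one detector. Orthogonal masks and nearly dark probes attain it with $O(d)$ settings and the same type of measurement as SGQT. No further refinement of self-guided tomography can improve its leading term in these models. Bright probes give the same order of accuracy with the least possible order of loss. Mixed states, background counts and imperfect projections lie outside our analysis, and the corresponding limits remain to be found.

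## References

[1] C. Ferrie, Phys. Rev. Lett. **113**, 190404 (2014).

[2] R. J. Chapman, C. Ferrie, and A. Peruzzo, Phys. Rev. Lett. **117**, 040402 (2016); M. Rambach *et al.*, Phys. Rev. Lett. **126**, 100402 (2021).

[3] K. Dekkers *et al.*, Orthogonalised self-guided quantum tomography: insights from single-pixel imaging, arXiv:2604.08057.

[4] G. M. Gibson, S. D. Johnson, and M. J. Padgett, Opt. Express **28**, 28190 (2020).

[5] R. D. Gill and S. Massar, Phys. Rev. A **61**, 042312 (2000).

[6] F. Girotti, A. Godley, and M. Guţă, arXiv:2310.06767.

[7] C. Vargas, L. Pereira, and A. Delgado, arXiv:2412.04555.

[8] L. Zambrano, L. Pereira, S. Niklitschek, and A. Delgado, Sci. Rep. **10**, 12781 (2020).

[9] M. Guţă, J. Kahn, R. Kueng, and J. A. Tropp, J. Phys. A **53**, 204001 (2020).

[10] A. Lowe and A. Nayak, arXiv:2207.14438.

[11] J. Lumbreras and M. Tomamichel, Learning pure quantum states in any dimension (almost) without regret, arXiv:2605.09019.

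[12] J. Lumbreras, M. Terekhov, and M. Tomamichel, arXiv:2406.18370.

[13] R. D. Gill and B. Y. Levit, Bernoulli **1**, 59 (1995).

[14] P. E. Jupp, J. Multivariate Anal. **101**, 1814 (2010).

[15] A. Nayak and X. Zhou, arXiv:2609.10514.

[16] H. Wang *et al.*, arXiv:1604.06277.

[17] J. C. Spall, Automatica **33**, 109 (1997).

[18] E. Oja, J. Math. Biol. **15**, 267 (1982).

[19] A. Saad-Falcon, B. Ancelin, and J. Romberg, arXiv:2505.10882.

[20] M. Liu, Z. Li, and J. C. S. Lui, arXiv:2611.15237.

# Supplementary Information

For $0<\lambda\leq1$, let $Q_\lambda=\rho+\lambda(1-\rho)$. Primes denote quantities after an update.

## I. Error of one sweep

**Lemma 1.** Sweep from an estimate with $F>0$, and put
$$U=\frac mM(1+\beta^{-2})(m+\beta^2u).$$
In either model, for every $\tau\in[0,1]$,
$$\mathbb E\varepsilon'\leq(1-\tau)^2+\tau^2U+\frac{4\tau u}{n_0},\tag{S1}$$
$$\mathbb E\frac{u'}{m+u'}\leq\frac{3U}{m}+\frac{4u}{n_0}.\tag{S2}$$
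The ratio in (S2) is read as $1$ when $F'=0$. In the binomial model with $\beta\leq1$, we also have
$$\mathbb E\varepsilon'\leq\frac{2m^2}{M}\left(1+\frac{2u}{\beta^2}\right)+\frac{4u}{n_0}.\tag{S3}$$

All three bounds are affine in $u$. They therefore hold for a random starting estimate, with $u$ replaced by any upper bound on its mean.

*Proof.* We begin with the probe counts. Define $\xi\perp\sigma$ by
$$\frac{1+\beta^2}{4\beta n}\sum_\Delta(Y_\Delta^+-Y_\Delta^-)\Delta=\sqrt F(\chi+\xi).$$
Write $\chi_j=\langle e_j|\chi\rangle$ and $\xi_j=\langle e_j|\xi\rangle$. Given the masks, the $\xi_j$ are independent, and Eq. (2) shows that they have mean zero.

Each count has variance at most $np$. The four probabilities associated with $e_j$ sum to $4(F+\beta^2|\chi_j|^2)/(1+\beta^2)$. Hence
$$\mathbb E\big[|\xi_j|^2\,\big|\,\text{masks}\big]\leq\frac mM(1+\beta^{-2})\left(1+\frac{\beta^2|\chi_j|^2}{F}\right).$$
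We have $\sum_j|\chi_j|^2=\varepsilon$. Since $\mathbb E\zeta_l=\mathbb E\zeta_l^2=0$, expanding the fourth power gives $\mathbb E|\chi_j|^4\leq2\varepsilon^2/m^2$. It follows that
$$\mathbb E\|\xi\|^2\leq U,\qquad \mathbb E|\langle\psi|\xi\rangle|^2=\sum_j\mathbb E|\chi_j\xi_j|^2\leq\frac{2U}{m}.\tag{S4}$$

Next consider the reference count. Put $\mu=n_0F$ and $W=\mu/(Y_0+2)$, which is independent of $\xi$. Shifting the summation index by two in either count distribution gives
$$\mathbb E\frac{1}{(Y_0+1)(Y_0+2)}\leq\frac1{\mu^2},$$
so $\mathbb EW^2\leq1$. Let $h=1-\mathbb EW$. By Jensen's inequality, $0\leq h\leq2/(\mu+2)$. Therefore
$$\mathbb E(1-W)^2\leq2h,\qquad 2h\varepsilon\leq\frac{4u}{n_0}.\tag{S5}$$

By Eq. (3), $\sigma'$ is proportional to the nonzero vector
$$y=\sqrt F\sigma+W(\chi+\xi)=\psi-(1-W)\chi+W\xi .$$
The infidelity $\varepsilon'$ is the squared distance from $\psi$ to the complex line through $y$. Thus $\varepsilon'\leq\|\psi-\tau y\|^2$. Using $\langle\psi|\chi\rangle=\|\chi\|^2=\varepsilon$, we obtain
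$$\mathbb E\varepsilon'\leq(1-\tau)^2+2\tau(1-\tau)h\varepsilon+2\tau^2h\varepsilon+\tau^2\mathbb E\|\xi\|^2.\tag{S6}$$
Together with (S4) and (S5), this proves (S1).

In the inner product defined by $Q_{1/m}$, the squared distance from $\psi$ to the same line is
$$1-\frac{F'}{F'+\varepsilon'/m}=\frac{u'}{m+u'}.$$
It is at most $\langle\psi-y|Q_{1/m}|\psi-y\rangle$, whose mean is at most
$$2h\varepsilon+\frac1m\mathbb E\|\xi\|^2+\mathbb E|\langle\psi|\xi\rangle|^2 .$$
This proves (S2).

Finally, a binomial count also has variance at most $n(1-p)$. By Eq. (2),
$$\sum_{\text{probes}}n(1-p)\leq M\,\frac{\varepsilon+\beta^2}{1+\beta^2}.\tag{S7}$$
For $\beta\leq1$ this gives
$$\mathbb E\|\xi\|^2\leq\frac{m^2}{M}\,\frac{(1+\beta^2)(\varepsilon+\beta^2)}{\beta^2F}\leq\frac{2m^2}{M}\left(1+\frac{2u}{\beta^2}\right).$$
Setting $\tau=1$ in (S6) proves (S3). ∎

## II. FOSGQT

### A. Start-up

We call steps 1–3 of FOSGQT the *start-up*. A Haar-random estimate has $\mathbb Eu=\infty$, so it cannot be used directly in Lemma 1. Requiring the estimate to produce counts supplies a factor of $F$, which removes the divergence.

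**Lemma 2.** The start-up uses at most $3S+2(d+1)$ photons on average. Its output satisfies $\mathbb Eu\leq v=100d^2/S$.

*Proof.* A search accepts a probe of fidelity $F$ with probability between $F-F^2/2$ and $F$. The Haar moments are $\mathbb EF=1/d$ and $\mathbb EF^2=2/[d(d+1)]$, so each trial succeeds with probability at least $1/(d+1)$. A search therefore takes at most $d+1$ trials on average, and its output satisfies
$$\mathbb Eu\leq(d+1)\,\mathbb E_{\rm Haar}[Fu]=\frac{(d+1)m}{d}<d .$$

Let $\sigma'$ be the result of the coarse sweep, and put $w=u'/(m+u')$. For this sweep $\mathbb EU\leq4md/S$, so (S2) gives $\mathbb Ew\leq16d/S$. We now condition on $\sigma'$ and bound the mean of $u$ after the check.

If $F'\geq1/d$, then $u'\leq m$ and hence $u'\leq2mw$. By Chebyshev's inequality, the check fails with probability at most $4/(SF')\leq4d/S$. The conditional mean is at most $2mw+4d^2/S$.

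If $F'<1/d$, then $w>1/2$. By Markov's inequality, the check passes with probability at most $2dF'$. The conditional mean is at most $2d\varepsilon'+d\leq6dw$.

Averaging over $\sigma'$ gives
$$\mathbb Eu\leq6d\cdot\frac{16d}{S}+\frac{4d^2}{S}=\frac{100d^2}{S}.$$
The sweep and the check use $3S$ photons, and there are at most two searches. ∎

### B. Proof of Theorem 2

The fine sweep adds $M+S$ photons. The mean number of settings is at most $2(d+1)+2(4m+1)+1=10d-3$.

Apply (S1) to the fine sweep with $u$ replaced by $v$. For $\beta^2=\sqrt{m/v}$, the quantity $U$ becomes $V$. Choosing $\tau=1/(1+V)$ gives Eq. (4). When $\delta<1$, it follows that
$$\frac{\mathbb E\varepsilon}{\mathbb EF}\leq\frac{V+\delta}{1-\delta}.$$

Let $\nu=(d/N)^{1/3}$ be smaller than a suitable absolute constant. Take $S$ to be $\nu N$ rounded up to a multiple of $4m$. Take $M$ to be $N-4S-2(d+1)$ rounded down to such a multiple. Since $d=\nu^3N$ and $d\leq2m$,
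$$M=(1-O(\nu))N,\qquad v\leq200m\nu^2,\qquad \delta\leq\frac{800\nu m}{N}.$$
Thus $V\leq(1+O(\nu))m^2/N$, while $\delta$ is both $O(\nu)m^2/N$ and $O(\nu^4)$. This proves Eq. (5). ∎

## III. Click-by-click SGQT

### A. One step

We track the potential
$$\Phi_\lambda=\ln(1+\lambda u)=\ln\langle\sigma|Q_\lambda|\sigma\rangle-\ln|\langle\psi|\sigma\rangle|^2 .$$
The last expression does not depend on the normalisation of $\sigma$. Put $c=(1+\beta^2)^{-1/2}$ and $s=\beta c$.

**Lemma 3.** Suppose $F>0$, $\beta\geq1$, $0<a\leq\beta$ and $0<\lambda\leq1$. Put $\eta=2csa/m$ and $b=a^2c^2$. One step of Eq. (7) with step size $a$ satisfies
$$\mathbb E\Phi_\lambda'\leq\Phi_\lambda+b\lambda-\left(\eta-\frac{4b\beta^2}{m\lambda}\right)\left(1-e^{-\Phi_\lambda}\right).\tag{S8}$$

*Proof.* Take $\langle\psi|\sigma\rangle=\sqrt F$ and write $\langle\psi|\Delta\rangle=\sqrt z\,e^{i\theta}$. The phase $\theta$ is uniform and independent of $z$, and
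$$\mathbb Ez=\frac\varepsilon m,\qquad \mathbb Ez^2=\frac{2\varepsilon^2}{m(m+1)}.$$
The click probability is $A+B\cos\theta$, where $A=c^2F+s^2z$ and $B=2cs\sqrt{Fz}$. Let $y=\sigma+aY\Delta$ and $r=a\sqrt{z/F}$.

The Fourier series of $\ln|1+re^{i\theta}|^2$ gives
$$\int_0^{2\pi}(A+B\cos\theta)\ln|1+re^{i\theta}|^2\,\frac{d\theta}{2\pi}=2A\ln\max(1,r)+B\min(r,1/r).\tag{S9}$$
We claim that the right side is at least $Br$. For $r\leq1$ there is equality. For $r>1$, put $r_*=\beta\sqrt{z/F}\geq r$, so that $2A/B=r_*+1/r_*\geq r+1/r$. The claim then follows from
$$\ln r\geq\tanh(\ln r)=\frac{r-1/r}{r+1/r}.$$
Since $Br=2csaz$, we conclude that
$$\mathbb E\ln|\langle\psi|y\rangle|^2\geq\ln F+\eta\varepsilon ,\tag{S10}$$
however small $F$ may be.

For the other term in the potential, put $D=F+\lambda\varepsilon$. Then
$$\langle y|Q_\lambda|y\rangle=D+Y\left[2a(1-\lambda)\sqrt{Fz}\cos\theta+a^2\big(\lambda+(1-\lambda)z\big)\right].$$
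The moments of $z$ give
$$a^2\,\mathbb E[A(\lambda+z)]\leq b\left[\lambda F+\varepsilon\left(\frac{\beta^2}{m}+\frac1m+\frac{2\beta^2}{m^2}\right)\right]\leq b\lambda F+\frac{4b\beta^2\varepsilon}{m}.$$
By concavity of the logarithm,
$$\mathbb E\ln\langle y|Q_\lambda|y\rangle\leq\ln D+\frac{(1-\lambda)\eta F\varepsilon+b\lambda F+4b\beta^2\varepsilon/m}{D}.$$
Subtract (S10), and use $(1-\lambda)F-D=-\lambda$, $F\leq D$ and $\lambda\varepsilon/D=1-e^{-\Phi_\lambda}$. This gives (S8). ∎

### B. Proof of Theorem 3

We take $N$ larger than an absolute constant, so that in particular $t_0\leq K<N$. A step with $t_k=t$ has
$$\eta=\frac2t,\qquad b=b_t=\frac{(1+x)m^2}{t^2},\qquad \frac a\beta=\frac{(1+x)m}{t}\leq1 .$$
Since $m\leq x^6N$ and $t\geq xN$, every $\lambda\in[x^3,1]$ satisfies $4b\beta^2/(m\lambda)\leq4x\eta$. With $\kappa=2(1-4x)\geq1$, Lemma 3 gives, for these $\lambda$,
$$\mathbb E\Phi_\lambda'\leq\Phi_\lambda+b_t\lambda-\frac\kappa t\left(1-e^{-\Phi_\lambda}\right).\tag{S11}$$

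Let $T=t_0+N-K=(1-O(x\ln^2N))N$. For $t_0\leq t\leq T$, put $\lambda_t=x(t/T)^\kappa$. Because $x\leq t/T\leq1$,
$$x^3\leq\lambda_t\leq x^{1-8x}(t/T)^2=(1+O(x\ln N))\,x\,(t/T)^2 .\tag{S12}$$

*The first $K$ steps.* Here $t=t_0$. Write $\Phi=\Phi_{\lambda_{t_0}}$ and $\gamma=1/(7t_0\ln N)$. We claim that
$$\mathbb E\Phi'\leq(1-\gamma)\Phi+b_{t_0}\lambda_{t_0}.\tag{S13}$$
If $\Phi\leq6\ln N$, this follows from (S11) and $1-e^{-\Phi}\geq\Phi/(1+\Phi)$.

If $\Phi>6\ln N$, then $\varepsilon>1/2$, and the click probability $P=\mathbb EA$ is at least $1/(4m)$. After a click,
$$\Phi'\leq\ln(1/F')=\ln(1+a^2)-\ln F-\ln|1+re^{i\theta}|^2 .$$
The right side of (S9) is at least $2A\ln r$, so
$$\mathbb E[Y\Phi']\leq\mathbb E\left[A\ln\frac{1+a^{-2}}{z}\right]\leq P\,\mathbb E\ln\frac{1+a^{-2}}{z}\leq3P\ln N .$$
The second inequality holds because $A$ increases with $z$ while the logarithm decreases. The third uses $a\geq2/N$, $m\leq\sqrt N$ and $\mathbb E\ln(\varepsilon/z)=\sum_{l=1}^{m-1}1/l\leq1+\ln m$.

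The estimate is unchanged when there is no click. Hence
$$\mathbb E\Phi'-\Phi\leq P(3\ln N-\Phi)\leq-\frac{\Phi}{8m}\leq-\gamma\Phi ,$$
which completes the proof of (S13).

The Haar-random start has $\mathbb E\Phi\leq\mathbb E\ln(1/F)\leq1+\ln d$. Iterating (S13) and using $\gamma K\geq2\ln N$ and (S12), we find
$$\mathbb E\Phi_{\lambda_{t_0}}(\sigma_K)\leq\frac{1+\ln d}{N^2}+\frac{b_{t_0}\lambda_{t_0}}{\gamma}=O(x\ln N)\,\frac{xm^2}{N}.\tag{S14}$$

*The remaining steps.* These have $t=t_0,\dots,T-1$. As a function of $\ln\lambda$, the potential is convex with derivative $1-e^{-\Phi_\lambda}$. Since $\ln(\lambda_{t+1}/\lambda_t)\leq\kappa/t$,
$$\Phi_{\lambda_{t+1}}-\frac\kappa t\left(1-e^{-\Phi_{\lambda_{t+1}}}\right)\leq\Phi_{\lambda_t}.$$
Equation (S11) at $\lambda=\lambda_{t+1}$ therefore gives
$$\mathbb E\Phi'_{\lambda_{t+1}}\leq\Phi_{\lambda_t}+b_t\lambda_{t+1}.$$
By (S12), each $b_t\lambda_{t+1}$ is at most $(1+O(x\ln N))\,xm^2/T^2$. There are at most $T$ such terms, and $\lambda_T=x$. Adding (S14) gives
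$$G:=\mathbb E\Phi_x(\sigma_N)\leq(1+O(x\ln^2N))\,\frac{xm^2}{N}.$$

Finally, $\varepsilon=1-x/(e^{\Phi_x}-1+x)$ is a concave function of $\Phi_x\geq0$. Jensen's inequality gives
$$\frac{\mathbb E\varepsilon}{\mathbb EF}\leq\frac{e^G-1}{x}.$$
Since $m^2\leq N$, we have $G=O(x)$, and the theorem follows. ∎

## IV. Minimal loss: proof of Theorem 4

### A. Lower bound

As in Refs. [12,20], we regard each probe as an estimate. The probe for photon $k+1$ depends on only $k$ photons, so Theorem 1 gives
$$R(t)\geq\sum_{k=0}^{t-1}\frac{m^2}{k+d^2-1}\geq m^2\ln\left(1+\frac{t}{d^2-1}\right).$$

### B. Upper bound

Use the start-up with $S$ equal to $100d^2$ rounded up to a multiple of $4m$. By Lemma 2, it costs $O(d^2)$ photons on average and returns an estimate with $\mathbb Eu\leq1$. Let $\sigma_0$ be its output. Round $j=0,1,\dots$ has two steps.

1. Sweep from $\sigma_j$ with $\beta^2=2^{-j}$ and $M=n_0=40m^22^j$, obtaining $\sigma'$.
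2. Project one photon onto $\sigma'$. If it clicks, set $\sigma_{j+1}=\sigma'$. Otherwise obtain $\sigma_{j+1}$ from a new start-up.

We show by induction that $\mathbb Eu_j\leq2^{-j}$. If this holds for $j$, then (S3) gives
$$\mathbb E\varepsilon'\leq\frac{6+4}{40\cdot2^j}=2^{-j-2}.$$
The estimate $\sigma'$ is kept with probability $F'$, which contributes at most $\varepsilon'$ to the conditional mean of $u_{j+1}$. It is replaced with probability $\varepsilon'$, which also contributes at most $\varepsilon'$. Thus $\mathbb Eu_{j+1}\leq2\,\mathbb E\varepsilon'\leq2^{-j-1}$.

The mean number of start-ups in the whole run is at most $1+\sum_j2^{-j-2}=3/2$. The total number $Z$ of photons spent on them therefore has $\mathbb EZ=O(d^2)$.

By (S7), the mean loss of the sweep in round $j$ is at most
$$M(\mathbb E\varepsilon_j+\beta^2)+n_0\,\mathbb E\varepsilon_j\leq120m^2 .$$
Round $j$ can begin within the first $t$ photons only if $80m^2(2^j-1)<t$. Hence
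$$R(t)\leq\mathbb EZ+(120m^2+1)\left[1+\log_2\left(1+\frac{t}{80m^2}\right)\right].$$
This proves the loss bound for $t\geq d^2$. For $t<d^2$ it follows from $R(t)\leq t$.

The running estimate is the most recent $\sigma_j$, or an arbitrary state before $\sigma_0$ is available. The infidelity bound is trivial for $t<162m^2$. Otherwise, let $J\geq0$ be the largest integer with $81m^22^J\leq t/2$. Apart from start-ups, rounds $0,\dots,J-1$ use at most $t/2$ photons. Unless $Z>t/2$, the running estimate at time $t$ therefore has index at least $J$. By Markov's inequality,
$$\mathbb E\varepsilon(t)\leq\frac{2\,\mathbb EZ}{t}+\sum_{j\geq J}\mathbb E\varepsilon_j\leq\frac{2\,\mathbb EZ}{t}+2^{1-J}=O\left(\frac{d^2}{t}\right).\qquad∎$$
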